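\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\ketbra}[1]{|#1\rangle\langle #1|}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Sel}{\mathcal{S}}

\begin{document}
\title{Nested Hadamard receivers for classical communication\\
on lossy bosonic channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hadamard receivers, including their multi-phase versions, fall short of the
capacity of the lossy bosonic channel by about $\log_2\ln(1/E)$ bits per photon
when the mean photon number per mode $E$ is small. A binary-phase code is
introduced in which Hadamard codewords are joined in pairs along a tree, and the
interferometer needed for each pair is itself part of the message. This lets the
receiver adapt the length of the Hadamard transform to the photons that actually
arrive. With linear optics, on-off detectors and feedforward, the low-energy rate
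exceeds by $0.417$ bits per photon that of every single-mode measurement, and
hence that of the multi-phase Hadamard receiver of any length and order. If the
vacuum is detected without demolition, the rate becomes
$E\sum_{j\geq1}\exp(-2^jE)$ bits per mode. This is within $2.776$ bits per photon
of the capacity at every energy, so the double logarithm disappears.
\end{abstract}
\maketitle

\section{Introduction}

The highest rate at which laser light can carry classical information through a
lossy medium is known exactly~\cite{Holevo,SW,Exact}. For a received mean photon
number $E$ per mode it is, in bits,
\begin{align}
C(E)&=(1+E)\log_2(1+E)-E\log_2E\nonumber\\
&=\frac{E}{\ln2}\,[L+1+O(E)],\qquad L=\ln\frac1E. \label{cap}
\end{align}
The known ways of attaining it are demanding. Sequential decoding applies one
non-demolition vacuum test per codeword, hence exponentially many of
them~\cite{WGTL}. Polar decoding requires the signal to be processed by a quantum
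computer~\cite{WildeGuha,Smith}. Much effort has therefore gone into receivers
with a simple optical structure.

The prototype is Guha's Hadamard receiver~\cite{Guha1,Guha2,Klimek,Cui}, in which
an interferometer turns binary-phase codewords into Pulse-Position Modulation
(PPM). Rosati, Mari and Giovannetti~\cite{RMG16} extended it to
Phase-Shift-Keying (PSK) codes with $M$ phases. Their Vacuum or Pulse (VP)
detector locates the pulse and then reads its phase, and gains up to $6\%$ over
$M=2$ at intermediate energies. At low energy, however, these receivers have
optimized rates of the form
\begin{equation}
R=\frac{E}{\ln2}\,[L-\ln L+c+o(1)] \label{form}
\end{equation}
with $c=\ln2-1\simeq-0.307$, the same as direct detection of
PPM~\cite{WangWornell,Jarzyna}. Their loss per photon with respect to
Eq.~\eqref{cap} is thus unbounded. Chung, Guha and Zheng~\cite{CGZ} conjectured
that the term $-\ln L$ is present for all linear-optical receivers with feedback.
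It was shown in Ref.~\cite{RMG17} that adaptive interferometers do not improve on
single-mode measurements as long as each mode is measured completely. Partial
measurements, which Shor had found useful for trine states~\cite{Shor}, were left
open there.

The term $-\ln L$ comes from a compromise on the codeword length. Doubling the
length gives one more bit per photon, but it also makes it likelier that two
photons fall in the same pulse, where the second one is almost useless. Here we
relax this compromise with a code, which we call a nested Hadamard code, whose
length is in effect chosen by the receiver. We obtain two results.

(a) With linear optics, on-off detectors and feedforward, Eq.~\eqref{form} is
achieved with
\begin{equation}
c=\ln(1+r)-r\simeq-0.0173,\quad r=\sqrt{1-2\ln^22}. \label{resA}
\end{equation}
We also prove that no receiver of the class of Ref.~\cite{RMG17} exceeds
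$c=\ln2-1$, whatever its single-mode measurements. The gain is more than $0.417$
bits per photon and does not vanish as $E\to0$.

(b) If VP detection is made non-demolition, the achievable rate is
\begin{equation}
R_{nd}(E)=E\sum_{j=1}^{\infty}e^{-2^jE}\;\geq\;C(E)-2.776\,E \label{resB}
\end{equation}
for every $E>0$. A constant gap per photon needs only $O(L)$ vacuum tests, or
$O(1)$ photon-number tests, per received photon. These tests commute and do not
depend on the message. All the other optical operations are passive.

The construction borrows multistage decoding from Imai and Hirakawa~\cite{Imai},
decoding between partial measurements from Shor~\cite{Shor}, and tree splitting
from random-access protocols~\cite{Capetanakis}. Its recursion resembles that of
Reed--Muller and polar codes~\cite{Arikan}. To our knowledge the code and the
rates \eqref{resA} and \eqref{resB} are new.

Section~\ref{secCode} defines the code. Section~\ref{secRef} bounds the rates of
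the earlier receivers. Section~\ref{secRate} describes the two new receivers and
computes their rates, and Sec.~\ref{secConc} discusses their limitations. The
longer calculations are in the Appendices.

\section{Nested Hadamard codes}\label{secCode}

Pure loss only rescales the amplitude of a coherent state, so we refer all
energies to the receiver's input. Every mode will carry one of the states
$\ket{\pm\alpha}$, with $|\alpha|^2=E$.

Let $H$ be a Hadamard matrix of order $n\geq1$, that is, a matrix with entries
$\pm1$ and $H^TH=n\mathbf 1$. Kronecker products provide all the orders
$2^a12^b$. A \emph{frame} is a group of $n$ modes with amplitudes
$(-1)^\sigma H_{i,\ell}\,\alpha$, $i=0,\dots,n-1$. It is specified by a label
$\ell\in\mathbb Z_n$ and a sign $\sigma\in\mathbb Z_2$. The interferometer with
matrix $H^T/\sqrt n$ turns it into a single pulse of amplitude
$(-1)^\sigma\sqrt n\,\alpha$ in port $\ell$. This is the PSK Hadamard code with
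$M=2$~\cite{Guha2,RMG16}.

A \emph{block} consists of $2^J$ frames, placed at the leaves of a complete binary
tree. The frames are the nodes of level $0$ and the root has level $J$. A node of
level $j$ covers $n_j$ modes of total energy $\En_j$, where
\begin{equation}
n_j=2^jn,\qquad \En_j=n_jE.
\end{equation}
We give each such node a sign and a label in the group
$G_j=\mathbb Z_n\times\mathbb Z_2^{\,j}$, which has $n_j$ elements. If $v$ has
level $j\geq1$ and children $v_0,v_1$, we set
\begin{equation}\label{rec}
\begin{aligned}
\ell(v)&=\big(\ell(v_0),\;\sigma(v_0)\oplus\sigma(v_1)\big),\\
\sigma(v)&=\sigma(v_0),\\
\kappa(v)&=\ell(v_1)-\ell(v_0)\in G_{j-1}.
\end{aligned}
\end{equation}
We call $\kappa(v)$ the \emph{key} of $v$. Equation~\eqref{rec} can be inverted,
so the label, sign and key of $v$ determine the labels and signs of its children.
Any choice of the keys and of the root's label and sign therefore defines a
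codeword. We fix the sign of the root to zero.

The key tells the receiver how to interfere the two children. Define a passive
unitary $\hat U_v$ recursively, starting from $H^T/\sqrt n$ on the frames. First
apply $\hat U_{v_0}\otimes\hat U_{v_1}$. Then, for each $k\in G_{j-1}$, mix port
$k$ of $v_0$ with port $k+\kappa(v)$ of $v_1$ on a balanced beam splitter. Call
the sum output $(k,0)$ and the difference output $(k,1)$. The two pulses meet at
the beam splitter with $k=\ell(v_0)$. They leave together through the sum output
if their signs agree, and through the difference output otherwise. By induction,
\begin{equation}\label{ppm}
\hat U_v\ket{\text{codeword}}_v=
\ket{(-1)^{\sigma(v)}\sqrt{n_j}\,\alpha}_{\ell(v)}
\bigotimes_{k\neq\ell(v)}\ket0_k .
\end{equation}
The same holds for any rescaled $\alpha$. Note that $\hat U_v$ depends only on
keys of level at most $j$.

If all the keys were zero we would have an ordinary Hadamard code of length $n_J$.
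Instead we let them carry information. The sender transmits $T$ blocks. Each
component of each key, and each component of the root label, takes $T$ values
across the blocks. These $T$ values form a codeword of a separate classical
erasure code, which carries its own part of the message. We take $T\to\infty$ at
fixed $n$ and $J$.

The purpose of this structure is the following. Photons detected in both $v_0$ and
$v_1$ reveal $\kappa(v)$, so neither is wasted. Such events in some of the blocks
allow the receiver to decode $\kappa(v)$ in all of them. In the other blocks it
can then apply $\hat U_v$ and gain one more bit per photon.

\section{Optimal rates of single-mode and PSK Hadamard receivers}\label{secRef}

Let $C_1(E)$ be the largest mutual information obtainable from one mode, with an
arbitrary distribution of coherent states of mean energy at most $E$ and an
arbitrary quantum measurement. In Appendix~\ref{appSingle} we prove that, as
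$E\to0$,
\begin{equation}\label{single}
C_1(E)\leq\frac{E}{\ln2}\,[L-\ln L+\ln2-1+o(1)].
\end{equation}
The expansion was known for PPM with photon counting~\cite{WangWornell,Jarzyna},
which attains it. The point of Eq.~\eqref{single} is that it holds for all
measurements.

Now consider a receiver that alternates passive unitaries on the modes not yet
measured with destructive measurements of one mode, all chosen according to the
earlier outcomes. The main theorem of Ref.~\cite{RMG17} states that its rate with
coherent codewords is at most $C_1(E)$. Hence Eq.~\eqref{single} bounds direct,
homodyne, Kennedy and Dolinar detection. It also bounds the PSK Hadamard receiver
for every length $n$, every order $M$ and every phase detector.

For the last of these we also want a bound at finite energy. Its VP detector
attenuates the pulse, of energy $\En=nE$, until a first click occurs, and then
measures the phase of what is left. A click has probability $1-e^{-\En}$ and
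reveals $\log_2n$ bits. Put
\begin{equation}
f(\En)=(1-e^{-\En})/\En .
\end{equation}
Given a click, the energy spent before it is at least an exponential variable of
unit mean conditioned to be smaller than $\En$. The mean energy left is therefore
at most $1/f-1$. By the Holevo bound and the concavity of $C$, the phase adds at
most $C(1/f-1)$ bits. Since $f\,C(1/f-1)$ equals the binary entropy $h_2(f)$, we
obtain for all $M$
\begin{equation}\label{pskbound}
R^{(n,M)}_{had}(E)\leq E\,\big[f(nE)\log_2n+h_2(f(nE))\big].
\end{equation}

\section{Rates of the nested Hadamard receivers}\label{secRate}

Both of our receivers read the labels of a random set $\Sel$ of pairwise disjoint
nodes in each block. When supplied with the correct keys, they have two
properties.
\begin{itemize}
\item[(i)] The law of $\Sel$ does not depend on the codeword, and different blocks
are independent.
\item[(ii)] The members of $\Sel$ of level $j$, and their labels, are found
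without error using only keys of level at most $j$.
\end{itemize}
Let $P_j$ be the probability that a given node of level $j$ is in $\Sel$. We first
show that any such receiver achieves
\begin{equation}\label{rate}
R=\sum_{j=0}^{J}\frac{P_j}{n_j}\log_2n_j .
\end{equation}
In other words, every label that is read counts in full.

Number the components of a label from $0$, with component $0$ in $\mathbb Z_n$.
Let $h(v)$ be the highest level of a member of $\Sel$ in the subtree of $v$,
including $v$ itself. Put $D(v)=\log_2n_{h(v)}$. If there is no such member, put
$h(v)=-1$ and $D(v)=0$.

Once the keys up to the level of $v$ are known, the receiver knows components
$0,\dots,h(v)$ of $\ell(v)$. This is clear if $v\in\Sel$ or $h(v)=-1$. Otherwise
$h(v)=\max\{h(v_0),h(v_1)\}$, and the claim follows by induction because $\ell(v)$
begins with $\ell(v_0)=\ell(v_1)-\kappa(v)$.

Therefore, before it uses any key of the level of $v$, the receiver knows
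components $0,\dots,\min\{h(v_0),h(v_1)\}$ of $\kappa(v)$. It treats the others as
erased. By (i), each component then passes through a memoryless erasure channel.
The capacities of these channels add up to
$\langle\min\{D(v_0),D(v_1)\}\rangle$, where the brackets denote the average over
$\Sel$. In the same way the root label supports $\langle D(\text{root})\rangle$
bits.

Choose each code rate just below the corresponding capacity and decode level by
level. The first decoding failure, if there is one, occurs while all the keys in
use are correct. As there are finitely many codes, the total error probability
vanishes for $T\to\infty$.

It remains to add the rates. For a node of level $j\geq1$,
\begin{multline}
D(v)+\min\{D(v_0),D(v_1)\}\\=D(v_0)+D(v_1)+1_{v\in\Sel}\log_2n_j .
\end{multline}
Indeed, if $v\in\Sel$ both children have $D=0$ by disjointness, and otherwise
$D(v)$ is the larger of their two values. For a frame,
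$D(v)=1_{v\in\Sel}\log_2n$. Summing over the tree, the total rate per block is
$\sum_j2^{J-j}P_j\log_2n_j$. Division by $n_J$ gives Eq.~\eqref{rate}.

\subsection{Linear-optical detection}

Fix energy fractions $1=s_0>s_1>\dots>s_J>s_{J+1}=0$. Initially every frame is
converted to PPM and declared \emph{active}. At the start of stage $j=0,\dots,J$,
each active node of level $j$ holds a pulse of energy $s_j\En_j$ in the port given
by its label. The stage has three steps, of which only the first is needed for
$j=J$.
\begin{enumerate}
\item Every port of an active node crosses a beam splitter of transmissivity
$s_{j+1}/s_j$, and the reflected light goes to an on-off detector. If there is a
click, the node enters $\Sel$. If not, we call it \emph{silent}.
\item A silent node whose sibling is not silent, because it clicked or was never
active, sends all its remaining light to the detectors. It enters $\Sel$ if there
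is a click.
\item When this has been done in all $T$ blocks, the keys of level $j+1$ are
decoded. Each pair of silent siblings is then interfered as in Eq.~\eqref{ppm},
and their parent becomes active.
\end{enumerate}
The order of the last two steps is essential. A click in step 2 can help to decode
the keys of the next levels, whereas it would be redundant once all the keys were
known.

The parent of a member of $\Sel$ never becomes active, so the members are
disjoint. Click probabilities depend only on energies, which gives (i). A click
can occur only in the port $\ell(v)$, which gives (ii).

A node is active exactly when both its children are silent, and these two events
are independent. By induction, a node of level $j$ is silent with probability
\begin{equation}
a_j=\exp[-(1-s_{j+1})\En_j]
\end{equation}
and active with probability $a_{j-1}^2$, where $a_{-1}=1$. Adding the
contributions of steps 1 and 2,
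\begin{align}
P_j&=a_{j-1}^2-a_j+a_j(1-a_j)\big(1-e^{-s_{j+1}\En_j}\big)\nonumber\\
&=a_{j-1}^2-a_j^2-(1-a_j)\,e^{-\En_j}. \label{Plin}
\end{align}
Equations \eqref{rate} and \eqref{Plin} give the rate at any energy. For $J=0$ it
is the rate $(1-e^{-nE})(\log_2n)/n$ of Ref.~\cite{Guha1}.

In Appendix~\ref{appLow} we optimize the parameters for $E\to0$ at fixed $J$. With
\begin{equation}
r_J=\sqrt{1-2(1-2^{-J})\ln^22},
\end{equation}
the choice
\begin{equation}\label{choice}
nE=\frac{1+r_J+o(1)}{L},\qquad s_j=\frac{2^{1-j}\ln2}{1+r_J}
\end{equation}
for $1\leq j\leq J$ yields Eq.~\eqref{form} with
\begin{equation}\label{cJ}
c=c_J=\ln(1+r_J)-r_J .
\end{equation}
The values for $J=0,1,2,3$ are $-0.307$, $-0.178$, $-0.104$ and $-0.063$. A single
extra layer of beam splitters thus already surpasses the bound \eqref{single}.
Letting $J$ grow slowly enough as $E\to0$ gives Eq.~\eqref{resA}.

The gain over Eq.~\eqref{single} is $0.2895\ldots$ nats per photon, or more than
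$0.417$ bits. Equivalently, at a given large number of bits per photon, the rate
per mode is asymptotically $1.33$ times higher. The theorem of Ref.~\cite{RMG17}
does not apply because the modes are measured only partially before they interfere
again. The result is compatible with the conjecture of Ref.~\cite{CGZ}, but shows
that direct detection is not optimal at order $E$.

\subsection{Non-demolition detection}

The receiver above must absorb a photon in order to learn that it is there. We now
allow the vacuum-or-not measurement $\{\hat\Pi,1-\hat\Pi\}$~\cite{WGTL,Oi}, where
$\hat\Pi$ projects a group of modes onto their joint vacuum. It does not reveal
which of the modes is occupied.

As in the VP detector of Ref.~\cite{RMG16}, we split the light into $N$ equal
copies. To \emph{test} a node $v$ means to apply the vacuum-or-not measurement to
each of its copies. Let $m(v)$ be the number found non-empty. Starting from the
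root, the receiver proceeds as follows.
\begin{enumerate}
\item If $m(v)=0$, the node is discarded.
\item If $m(v)=1$, or if $v$ is a frame and $m(v)\geq1$, the node enters $\Sel$
and one non-empty copy of it is stored.
\item Otherwise both children of $v$ are tested.
\end{enumerate}
No key is needed so far. Afterwards, for $j=0,\dots,J$, the stored copies of level
$j$ are sent through $\hat U_v$ and photodetected. For $j<J$ the keys of level
$j+1$ are then decoded.

All the tests are diagonal in the Fock basis of the split modes. Their outcomes
can thus be computed from independent Poisson photon numbers of mean $E/N$,
whatever the signs. This proves (i).

The discarded and selected nodes partition the block, and their outcomes determine
those of all the tested nodes above them. The measurement operator of a record is
therefore the product of the projectors on these terminal nodes. Since the input
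is a product state, a stored copy is left in a state proportional to
$(1-\hat\Pi)\ket{\text{codeword}}_v$, with $\alpha$ replaced by $\alpha/\sqrt N$.
The passive unitary $\hat U_v$ commutes with $\hat\Pi$. By Eq.~\eqref{ppm}, port
$\ell(v)$ then clicks with certainty and no other port does. This proves (ii).

Consider first $N\to\infty$, where $m(v)$ becomes the number of photons in $v$.
The same receiver is obtained without splitting, from a non-demolition test that
distinguishes zero, one and more photons. Put
\begin{equation}
q_0=1-e^{-\En_0},\qquad q_j=\En_je^{-\En_j}\quad(1\leq j\leq J),
\end{equation}
and $q_{J+1}=0$. A node of level $j$ meets the condition of step 2 with
probability $q_j$. It then belongs to $\Sel$ unless it holds the only photon of
its parent, an event of probability $q_{j+1}/2$. Hence $P_j=q_j-q_{j+1}/2$.
Summing Eq.~\eqref{rate} by parts,
\begin{equation}\label{Rnd}
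R^{(n,J)}_{nd}(E)=\frac{1-e^{-nE}}{n}\log_2n+E\sum_{j=1}^{J}e^{-2^jnE}.
\end{equation}
The first term is the rate of the original Hadamard receiver. The sum is the gain:
a photon earns one more bit at each level at which it is alone in its node.

Take $n=1$ and $J\to\infty$. Appendix~\ref{appSum} shows that for $0<E\leq1$
\begin{equation}\label{sum}
\frac{R_{nd}(E)}{E}=\log_2\frac1E-\frac{\gamma}{\ln2}-\frac12+\Delta(E)+W(E).
\end{equation}
Here $\gamma$ is Euler's constant, $|\Delta(E)|<2\times10^{-6}$, and
$2E-\frac23E^2\leq W(E)\leq2E$. On the other hand,
$C(E)/E\leq\log_2(1/E)+(1+E/2)/\ln2$. Since $W(E)\geq E/(2\ln2)$,
\begin{equation}\label{gap}
\frac{C(E)-R_{nd}(E)}{E}\leq\frac{1+\gamma}{\ln2}+\frac12+2\times10^{-6}<2.7755 .
\end{equation}
For $E>1$ the same bound holds because $C(E)<2E$. This proves Eq.~\eqref{resB}.

Small blocks are enough. Truncating the sum at level $J$ costs at most
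$1/(e^{2\En_J}-1)$ bits per photon. The bound $2.776$ therefore holds for
$E\leq1$ with blocks that contain between five and ten photons on average.

A finite number of copies is also enough. Think of each photon as choosing its
copy uniformly at random. A node selected for $N=\infty$ is also selected at
finite $N$, unless the two or more photons of its parent all choose the same copy.
This has probability at most $1/N$. Each $P_j$ is thus at least $1-1/N$ times its
limiting value, and
\begin{equation}\label{finiteN}
R^{(n,J,N)}_{nd}(E)\geq\Big(1-\frac1N\Big)R^{(n,J)}_{nd}(E).
\end{equation}
For $n=1$ and $E\leq1/2$, the choice $N=\lceil\log_2(1/E)\rceil$ costs at most one
more bit per photon.

To count the tests, note that the children of a node are tested only if it holds
at least two photons. This has probability at most $\min\{\En_j^2/2,1\}$. The mean
number of tested nodes per block is then at most
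\begin{equation}
1+2\En_J\sum_{j=1}^J\min\Big\{\frac{\En_j}{2},\frac1{\En_j}\Big\}
\leq1+4\sqrt2\,\En_J ,
\end{equation}
where we split the sum at $\En_j=\sqrt2$ into two geometric series. For
$\En_J\geq1$ this is fewer than seven nodes per photon. Each takes one
photon-number test or $N$ vacuum tests.

Two variations follow from the same argument. First, the probability that some
copy holds two or more photons is at most $\En_J^2/(2N)$. The limit \eqref{Rnd} is
therefore unchanged if vacuum tests are replaced by parity tests, which need only
a two-level probe such as an atom in a cavity~\cite{Reiserer}. A copy of odd
parity is never empty, so its label is still read correctly. Second, a uniform
efficiency $\eta$ after the tests only erases labels, independently of the
codeword. It leaves at least a fraction $\eta$ of the rate.

Table~\ref{tab} compares the formulas at three energies. The nested receiver
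exceeds the upper bound \eqref{pskbound} already at $E=10^{-2}$, inside the range
in which Ref.~\cite{RMG16} found extra phases useful. At $E=10^{-3}$ it does so by
more than $10\%$.

\begin{table}[t]
\caption{Bits per photon. The first row is the upper bound \eqref{pskbound}, valid
for every $M$, maximized over the lengths $n=2^i$ used in Ref.~\cite{RMG16} and
rounded up. The maxima are at $i=6,9,18$. The second row is Eq.~\eqref{sum},
rounded down.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
$E$ & $10^{-2}$ & $10^{-3}$ & $10^{-6}$\\ \hline
PSK Hadamard, at most & 5.27 & 7.80 & 16.37\\
Nested, non-demolition & 5.33 & 8.63 & 18.59\\
Capacity & 8.09 & 11.41 & 21.37
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusions}\label{secConc}

Writing part of the message into the wiring of a Hadamard interferometer allows
its length to be chosen after the light has arrived. With linear optics this
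gives a constant gain per photon over all single-mode measurements and all PSK
Hadamard receivers. With a few non-demolition tests it removes the double
logarithm and leaves a bounded gap per photon to the capacity. In both cases the
transmitter uses two phases at constant power, and the classical processing
consists of erasure decoding.

The results have limits. Neither receiver attains $C(E)$, and we do not claim that
either constant is optimal. The advantage of the linear-optical receiver is
established as $E\to0$, and its corrections decay slowly. The non-demolition
receiver needs a component that Ref.~\cite{RMG16} did not use. Both must hold the
unmeasured light while the keys are decoded over many blocks. Finally, we have
neglected background light and dark counts, which would turn some erasures into
errors. Extending the analysis to these, and finding the best constant allowed by
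linear optics, are the natural next problems.

\appendix

\section{Upper bound for single-mode measurements}\label{appSingle}

We prove Eq.~\eqref{single}, working in nats. All the $o(1)$ terms refer to
$E\to0$ and are uniform in the input and the measurement. Since mutual information
is a supremum over finite partitions of the outcomes, it suffices to consider a
finite measurement $\{\hat M_y\}$. Let $\delta=L^{-1/4}$ and
\begin{equation}
\hat\tau=\ketbra0+E\ketbra1+\delta E\sum_{k\geq2}\frac{\ketbra k}{k(k-1)} .
\end{equation}
Its trace is $1+(1+\delta)E$. Put $Q_y=\operatorname{Tr}\hat M_y\hat\tau$ and, for
a coherent state $\ket\beta$, $p_y=\|\hat M_y^{1/2}\ket\beta\|$. Replacing the
true output distribution by $Q_y/\operatorname{Tr}\hat\tau$ can only increase the
average relative entropy. Hence
\begin{equation}\label{dual}
I\leq(1+\delta)E+\langle K(\beta)\rangle,\quad
K(\beta)=\sum_yp_y^2\ln\frac{p_y^2}{Q_y},
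\end{equation}
where the average is over the input. Clearly $K(0)\leq0$.

Let $\epsilon=|\beta|^2>0$ and write
$\ket\beta=e^{-\epsilon/2}\ket0+\ket{\beta'}$. Define
\begin{equation}
u_y=e^{-\epsilon/2}\|\hat M_y^{1/2}\ket0\|,\qquad
w_y=\|\hat M_y^{1/2}\ket{\beta'}\| .
\end{equation}
Then $|p_y-u_y|\leq w_y$, and the sums of $p_y^2$, $u_y^2$ and $w_y^2$ are $1$,
$e^{-\epsilon}$ and $1-e^{-\epsilon}$. Let $\tau_k$ be the eigenvalues of
$\hat\tau$. Expanding $\ket{\beta'}$ in the Fock basis, the triangle and
Cauchy--Schwarz inequalities give
\begin{equation}
w_y^2\leq\sum_{k\geq1}\frac{|\langle k|\beta\rangle|^2}{\tau_k}\;
\sum_{k\geq1}\tau_k\langle k|\hat M_y|k\rangle .
\end{equation}
The first sum equals $(\epsilon e^{-\epsilon}+\epsilon^2/\delta)/E$. It follows
that
\begin{equation}\label{Qlow}
Q_y\geq e^{\epsilon}\big(u_y^2+w_y^2/\Lambda\big),
\end{equation}
where
$\Lambda=\max\{(\epsilon+\epsilon^2e^\epsilon/\delta)/E,\;E^{-1/2}\}$.

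Next we show that, for large $\Lambda$ and all $p,u,w\geq0$ with $|p-u|\leq w$,
\begin{multline}\label{point}
p^2\ln\frac{p^2}{u^2+w^2/\Lambda}-p^2+u^2\\
\leq w^2\big[\ln\Lambda-1+O(\Lambda^{-1/4}\ln\Lambda)\big].
\end{multline}
The case $w=0$ is trivial, and by homogeneity we may take $w=1$. If
$u\leq\Lambda^{-1/4}$, then $p\leq p_0=1+\Lambda^{-1/4}$. The left side is at most
$p_0^2[\ln(p_0^2\Lambda)-1]+\Lambda^{-1/2}$, as required. If $u>\Lambda^{-1/4}$,
the left side is at most $u^2\phi(p/u)$, with $\phi(z)=2z^2\ln z-z^2+1$. We have
$\phi(1)=\phi'(1)=0$ and $\phi''(z)=4(1+\ln z)$, so
\begin{equation}
\phi(z)\leq2(z-1)^2\big(1+\max\{0,\ln z\}\big).
\end{equation}
The left side is then at most $2+2\ln(1+\Lambda^{1/4})$, which is below
$\ln\Lambda-1$ for large $\Lambda$. This proves Eq.~\eqref{point}.

Insert Eq.~\eqref{Qlow} into $K$ and sum Eq.~\eqref{point} over $y$. Using
$1-e^{-\epsilon}\leq\epsilon$, we find
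\begin{equation}
K(\beta)\leq\epsilon\,[B+o(1)],\qquad B=f(\epsilon)(\ln\Lambda-1).
\end{equation}
If $\Lambda=E^{-1/2}$, then $B\leq L/2$. Otherwise
$\ln\Lambda=L+\ln\epsilon+\ln(1+\epsilon e^\epsilon/\delta)$, and the last term is
$o(1)$ whenever $\epsilon\leq L^{-1/2}$. There are three ranges.

For $\epsilon\leq L^{-2}$ we have $B\leq L-2\ln L$.

For $\epsilon\geq L^{-1/2}$ we use $\ln\Lambda\leq L+3\epsilon+\ln(1/\delta)$,
$f(\epsilon)\leq1-L^{-1/2}/3$ and $\epsilon f(\epsilon)\leq1$. These give
$B\leq L-\sqrt L/3+3+\frac14\ln L$.

In between, $1-f(\epsilon)=[1+o(1)]\epsilon/2$ and $\ln\Lambda-1=[1+o(1)]L$, so
\begin{align}
B&\leq L-1+\ln\epsilon-[1-o(1)]\,\epsilon L/2+o(1)\nonumber\\
&\leq L-\ln L+\ln2-2+o(1).
\end{align}
For small $E$ this last bound dominates the others and is positive. Inserting it
in Eq.~\eqref{dual}, with $\langle\epsilon\rangle\leq E$, proves
Eq.~\eqref{single}.

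\section{Low-energy rate of the linear-optical receiver}\label{appLow}

Keep $J$ and the $s_j$ fixed. Expanding Eq.~\eqref{Plin} to second order in
$\En_j=2^j\En_0$ gives
\begin{multline}\label{Pexp}
\frac{P_j}{\En_j}=s_j-s_{j+1}\\
+\En_j\Big(2s_{j+1}-s_j+\frac{s_j^2}{2}-\frac{3s_{j+1}^2}{2}\Big)+O(\En_0^2).
\end{multline}
With $s_0=1$ and $s_{J+1}=0$, summation over $j$ yields
\begin{align}
\sum_{j=0}^J\frac{P_j}{\En_j}&=1-\frac{\En_0}{2}
\Big(1+\sum_{j=1}^J2^{j-1}s_j^2\Big)+O(\En_0^2),\\
\sum_{j=0}^Jj\,\frac{P_j}{\En_j}&=\sum_{j=1}^Js_j+O(\En_0).
\end{align}
Because $\ln12/\ln2$ is irrational, the ratio of consecutive orders $2^a12^b$
tends to one. For any fixed $x>0$ we can thus choose $n$ so that
$\En_0=[2x+o(1)]/L$. Then $\ln n=L-\ln L+\ln(2x)+o(1)$. Since
$\ln n_j=\ln n+j\ln2$, Eq.~\eqref{rate} takes the form \eqref{form} with
\begin{equation}
c=\ln(2x)-x+\sum_{j=1}^J\big(s_j\ln2-2^{j-1}x\,s_j^2\big).
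\end{equation}
Each term of the sum is largest at $s_j=2^{-j}(\ln2)/x$. This gives
\begin{equation}
c=\ln(2x)-x+\frac{b}{x},\qquad b=\frac{(1-2^{-J})\ln^22}{2}.
\end{equation}
The derivative vanishes when $x^2-x+b=0$, and we take the larger root
$x=(1+r_J)/2$. There $b/x=1-x$, so $c=\ln(2x)+1-2x$, which is Eq.~\eqref{cJ}. The
choice is admissible, since $s_1=(\ln2)/(1+r_J)<1$.

\section{Evaluation of the non-demolition rate}\label{appSum}

Sums of this kind are familiar from the analysis of digital trees~\cite{FGD}, and
we use the standard method. Let
\begin{equation}
S(E)=\sum_{j\geq1}e^{-2^jE},\quad
W(E)=\sum_{j\geq0}\big(1-e^{-E/2^j}\big).
\end{equation}
The bounds on $W$ stated after Eq.~\eqref{sum} follow from
$t-t^2/2\leq1-e^{-t}\leq t$. Moreover $S(E/2)=S(E)+e^{-E}$ and
$W(E/2)=W(E)-1+e^{-E}$. Hence
\begin{equation}
\Phi(E)=S(E)+\log_2E-W(E)
\end{equation}
is invariant under $E\to E/2$. To identify it, use the Mellin representation
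\begin{equation}
S(E)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}
\frac{\Gamma(z)E^{-z}}{2^z-1}\,dz .
\end{equation}
Since $\Gamma$ decays exponentially in the imaginary direction, the contour can be
moved to $\operatorname{Re}z=-1/2$, where the integral is $O(\sqrt E)$. The double
pole at $z=0$ contributes $\log_2(1/E)-\gamma/\ln2-1/2$. The simple poles at
$z_k=2\pi ik/\ln2$, $k\neq0$, contribute
\begin{equation}
\Delta(E)=\frac1{\ln2}\sum_{k\neq0}\Gamma(z_k)E^{-z_k}.
\end{equation}
Thus $\Phi(E)+\gamma/\ln2+1/2-\Delta(E)$ tends to zero as $E\to0$. It is also
invariant under $E\to E/2$, so it vanishes identically. This is Eq.~\eqref{sum}.

Finally, $|\Gamma(iy)|^2=\pi/(y\sinh\pi y)$ gives
$|\Gamma(z_{\pm1})|<5.5\times10^{-7}$. Each later term is smaller than the
previous one by a factor of more than $10^6$. Therefore
$|\Delta(E)|<2\times10^{-6}$.

\end{document}
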